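\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Clo}{\mathrm{Clo}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}

\title[Chains of Mal'cev clones]{Chains of Mal'cev clones and expansions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every chain of Mal'cev clones on a finite set is well ordered. We determine how long such chains can be. An $n$-element set carries a chain of Mal'cev clones of order type $\omega^k$, $k\geq1$, if and only if $n\geq 2k+2$. The expansions of a finite group $G$ contain a chain of type $\omega^k$ if and only if $p^{k+1}$ divides $|G|$ for some prime $p$. Both results rest on an exact formula for the same invariant of the lattice of clonoids from an arbitrary finite Mal'cev algebra to $\ZZ_p$. As a consequence, a set of squarefree size carries only finitely many nilpotent Mal'cev algebras up to term equivalence.
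\end{abstract}
\maketitle

\section{Introduction}

Post \cite{Pos} described all clones on two elements, but a finite set with at least three elements carries continuum many. The clones that contain a \emph{Mal'cev operation}, that is, an operation $m$ with $m(x,x,y)=m(y,x,x)=y$, are much better behaved. They include the clones of all expansions of groups and quasigroups. In \cite{AMM} E.~Aichinger, P.~Mayr and R.~McKenzie proved that each Mal'cev clone on a finite set is finitely related. Hence these clones are countable in number, and every chain of them is well ordered by inclusion.

Our goal is to find out how long these chains are. For a finite algebra $A$ we write $\LL(A)$ for the lattice of clones containing $\Clo(A)$, so that $\LL(A)$ lists the expansions of $A$ up to term equivalence.

Earlier work locates the border between finite and infinite. In \cite{Idz} P.~Idziak showed that there are infinitely many Mal'cev clones with constants on $n$ elements exactly if $n\geq4$, and in \cite{Bul1} A.~Bulatov proved finiteness for $n=3$ without constants. In \cite{May} P.~Mayr proved that a group of squarefree order has finitely many expansions with constants. In \cite{Fio} S.~Fioravanti proved, for a finite abelian group $G$, that $\LL(G)$ is finite exactly if $|G|$ is squarefree. On the infinite side, the polynomial expansions of the groups of order $p^2$ are described in \cite{Bul2}, and \cite{Kre} exhibits infinitely many expansions of $\ZZ_p\times\ZZ_p$, $p>2$, that are not finitely generated.

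We show that the theorems of Idziak and Fioravanti are the case $k=1$ of two hierarchies.

\begin{Thm}\label{ThmSet}
Let $k\geq1$. There is a chain of order type $\omega^k$ of Mal'cev clones on an $n$-element set if and only if $n\geq 2k+2$. The same holds for Mal'cev clones containing all constants.
\end{Thm}

\begin{Thm}\label{ThmGroup}
Let $G$ be a finite group and let $k\geq1$. Then $\LL(G)$ contains a chain of order type $\omega^k$ if and only if $p^{k+1}$ divides $|G|$ for some prime $p$.
\end{Thm}

Thus the abstract lattice $\LL(G)$ determines the largest exponent in the prime factorization of $|G|$. Both theorems come from one invariant, which is defined with the commutator of \cite{FM}. Recall that for an abelian prime quotient $\alpha\prec\beta$ of a finite Mal'cev algebra the classes of $\beta/\alpha$ are affine spaces over one prime field $\FF_p$. We then say that $\alpha\prec\beta$ \emph{has characteristic} $p$.

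\begin{Def}
Let $\nu$ be a congruence of a finite Mal'cev algebra $S$. We denote by $c_p(S,\nu)$ the largest $l\geq0$ for which there are prime quotients
\begin{equation}\label{eqCentral}
\alpha_1\prec\beta_1\leq\alpha_2\prec\beta_2\leq\dots\leq\alpha_l\prec\beta_l\leq\nu
\end{equation}
of characteristic $p$ with $[\nu,\beta_j]\leq\alpha_j$ for all $j$. The \emph{central $p$-length} $\ell_p(A)$ is the maximum of $c_p(S,\nu)$ over all subalgebras $S$ of $A$ and all congruences $\nu$ of $S$.
\end{Def}

\begin{Thm}\label{ThmBound}
Let $A$ be a finite Mal'cev algebra and let $k\geq1$. If $\LL(A)$ contains a chain of order type $\omega^k$, then $\ell_p(A)\geq k+1$ for some prime $p$.
\end{Thm}

We do not claim the converse for every single algebra $A$. For clonoids, however, the invariant is exact in all cases. A \emph{clonoid from $A$ to $\ZZ_p$} is a sequence of subspaces $K(n)\leq\ZZ_p^{A^n}$, $n\geq 1$, that is closed under substituting term operations of $A$ for the variables.

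\begin{Thm}\label{ThmClonoid}
Let $A$ be a finite Mal'cev algebra, $p$ a prime and $k\geq1$. The lattice of clonoids from $A$ to $\ZZ_p$ contains a chain of order type $\omega^k$ if and only if $k\leq\ell_p(A)$.
\end{Thm}

For the vector space $A=\FF_p^d$ this says that the functor $V\mapsto\FF_p[V^d]$ has Krull dimension $d$. This is the value predicted by the strong form of the Artinian conjecture of generic representation theory. For $p=2$ see \cite{Pow} for $d=2$ and \cite{Dja} for $d=3$. The weak form, that the functor is noetherian, was proved in \cite{PS,SS}. At the opposite end, Theorem \ref{ThmClonoid} for modules of order prime to $p$ is close to the finite length theorem of \cite{DG}.

The lowest levels of the hierarchies give finiteness results.

\begin{Cor}\label{CorFinite}
\leavevmode
\begin{enumerate}
\item A finite Mal'cev algebra $A$ with $\ell_p(A)\leq1$ for all $p$ has finitely many expansions. This applies to groups and to nilpotent Mal'cev algebras of squarefree order.
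\item A set of squarefree size carries finitely many nilpotent Mal'cev algebras up to term equivalence.
\item There are finitely many clonoids between two finite modules of coprime orders.
\end{enumerate}
\end{Cor}

Item (2) answers a question of P.~Wynne \cite{Wyn}, who settled nilpotence class two. Item (3) is the open direction of \cite[Conjecture 1]{FKR}; special cases are in \cite{MW,FKR}.

We construct the chains in Section \ref{SecLower}. The upper bound for clonoids is proved in Section \ref{SecBound}, and the bounds for clones in Section \ref{SecClones}.

Several tools are borrowed. The use of Higman's lemma on leading words follows \cite{AMM,SS}. The idea of comparing a functor with a shift of it comes from representation stability, in particular from \cite{Nag}. The passage from clones to clonoids adapts the forks of \cite{AMM} and Mayr's difference clonoid (see \cite{Wyn}). The examples extend the degree constructions of \cite{Idz,Bul2}.

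\section{Preliminaries and notation}

We use the same letter for an algebra and its universe. Algebras that occur together have a common signature with a term $m$ satisfying the Mal'cev identities. We need the following facts; see \cite[Chapters 3--5]{FM}.

\begin{enumerate}
\item[(M1)] The congruence $\Cg(a,a')$ consists of the pairs $(f(a),f(a'))$, where $f$ is a unary polynomial. The image of a congruence under a surjective homomorphism is a congruence.
\item[(M2)] We have $[\alpha,\beta]=0$ if and only if $r(u,b)=r(u',b)$ implies $r(u,b')=r(u',b')$ for all polynomials $r$ and tuples $u\mathrel\alpha u'$, $b\mathrel\beta b'$. The commutator is symmetric, lies below the meet, distributes over joins and commutes with surjective homomorphisms.
\item[(M3)] If $\alpha\leq\beta$ and $[\alpha,\beta]=0$, then $m$ is a homomorphism on the algebra of triples $(x,y,z)$ with $x\mathrel\alpha y\mathrel\beta z$.
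\end{enumerate}

We use Higman's lemma \cite{Hig} in this form: every set $L$ of words over a finite alphabet has a finite subset $L_0$ such that each word in $L$ arises from a word in $L_0$ by inserting letters.

For an $\FF_p$-space $V$ let $T(V)=\bigoplus_iT^i(V)$ be the symmetric algebra of $V$ modulo all $v^p$, $v\in V$. We have $T(V\oplus V')=T(V)\otimes T(V')$, and $T^i(V)\neq0$ if and only if $i\leq(p-1)\dim V$. A subspace $V'\leq V$ yields a natural filtration of $T^i(V)$ with factors $T^j(V')\otimes T^{i-j}(V/V')$. If $I$ is the augmentation ideal of the group algebra $\FF_p[V]$, then $I^j/I^{j+1}\cong T^j(V)$ naturally.

\begin{Lem}\label{LemProduct}
Let $k\geq1$. If a finite product of ordered sets contains a chain of type $\omega^k$, then so does one of the projections of this chain.
\end{Lem}

\begin{proof}
The projections are well ordered, say of types $\gamma_1,\dots,\gamma_s$. The natural sum of the positions in these projections increases strictly along the chain. It is bounded by the natural sum of the $\gamma_i$, which is less than $\omega^k$ if all $\gamma_i$ are.
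\end{proof}

\section{Facts about modules and systems}\label{SecFacts}

In this section $p$ is a fixed prime and $H$ is a finite Mal'cev algebra. Vector spaces are finite and over $\FF_p$.

\begin{Def}
An \emph{$H$-module} $W$ consists of a vector space $W_h$ for each $h\in H$ and a Mal'cev algebra $E$ on the disjoint union of these spaces. We require that the projection $E\to H$ is a homomorphism, and that each operation $f$ is linear as a map $W_{h_1}\oplus\dots\oplus W_{h_n}\to W_{f(h_1,\dots,h_n)}$.

Let $\pi$ be the kernel of $E\to H$. A congruence $\nu$ of $H$ \emph{centralizes} $W$ if $[\pi,\tilde\nu]=0$, where $\tilde\nu$ is the preimage of $\nu$ in $E$.
\end{Def}

These are modules in the sense of Beck. Submodules, quotients, composition factors and restrictions $W|_S$ to subalgebras are defined fibrewise. The \emph{size} of $W$ is $\sum_h\dim W_h$. For $g\in H^n$ we put $W_g=W_{g_1}\oplus\dots\oplus W_{g_n}$.

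Polynomials over $H$ are treated as formal expressions, and a constant $h$ is interpreted in $E$ as the zero vector $0_h$. A tuple $f$ of $n$-ary polynomials, called a \emph{polynomial map}, thus induces linear maps $W_g\to W_{f(g)}$. Linearity gives $[\pi,\pi]=0$, and $m(u,v,w)=u-v+w$ on each fibre. Consequently the congruences of $E$ below $\pi$ correspond to the submodules of $W$.

\begin{Rem}\label{RemDescent}
Suppose that $\nu$ centralizes $W$. By (M3), the linear maps
\[
W_a\to W_b,\qquad v\mapsto m(v,0_a,0_b)\qquad(a\mathrel\nu b),
\]
commute with the operations and form a transitive system of isomorphisms. So $W$ is the pullback of an $H/\nu$-module, which we also call $W$. Conversely, by (M2) every pullback from $H/\nu$ is centralized by $\nu$. Submodules are invariant under the displayed maps. Hence submodules and quotients of a pullback are pullbacks, and the pullback of a simple module is simple.
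\end{Rem}

\begin{Rem}\label{RemModule}
Let $\mu$ be an abelian congruence of $H$ whose classes are affine spaces over $\FF_p$. The algebra $\mu\leq H^2$ with its first projection is an $H$-module $M$, the \emph{module of} $\mu$. Here $M_a$ is the class of $a$, with $a$ as its zero. This module descends to $H/\mu$, where its fibre over a class $D$ is the translation space of $D$.

The submodules of $M$ correspond to the congruences below $\mu$. Its composition factors therefore correspond to prime quotients $\alpha\prec\beta\leq\mu$. By (M2), $\nu$ centralizes such a factor if and only if $[\nu,\beta]\leq\alpha$.
\end{Rem}

An \emph{$(a,a')$-perturbation} is a unary polynomial $s(x,a,a',c)$, where $c$ is a tuple of constants and $s$ is a term such that $s(x,z,z,w)=x$ follows from the Mal'cev identities. The $(a,a')$-perturbations are closed under composition.

\begin{Lem}\label{LemPerturb}
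Let $a,a'\in H$.
\begin{enumerate}
\item If $\mu$ is an atom with $[\mu,\Cg(a,a')]\neq0$, then some $(a,a')$-perturbation is constant on every $\mu$-class.
\item If $W$ is a simple module not centralized by $\Cg(a,a')$, then some $(a,a')$-perturbation induces the zero map on every $W_h$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $c\neq c'$ be $\mu$-related. Take a failure of the implication in (M2), and apply (M1) to both tuples of arguments and to the two different values. This gives a binary polynomial $r$ with
\[
r(c,a)=r(c',a),\qquad r(c,a')=c,\qquad r(c',a')=c'.
\]
The perturbation $m(r(x,a),r(x,a'),x)$ identifies $c$ and $c'$. Hence a perturbation with an image of least size is constant on all $\mu$-classes.

(2) The congruence $\pi$ is an atom of $E$, and the preimage of $\Cg(a,a')$ is $\pi\vee\Cg(0_a,0_{a'})$. Since $[\pi,\pi]=0$, we have $[\pi,\Cg(0_a,0_{a'})]\neq0$. By (1), some $(0_a,0_{a'})$-perturbation of $E$ is constant on all fibres. By linearity this remains true when its constants are replaced by the zero vectors of their fibres.
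\end{proof}

\begin{Def}
A \emph{system} $X$ consists of vector spaces $X(n)$, $n\geq1$, and a linear map $X(n)\to X(n')$ for each $n'$-tuple of $n$-ary terms, compatibly with identities and composition. A \emph{section} is a quotient of a subsystem. For $d\geq0$ we write $\dim X\leq d$ if $X$ has no strictly descending sequence of subsystems indexed by $\omega^{d+1}$. We write $\dim X\leq-1$ if $X=0$.
\end{Def}

\begin{Rem}\label{RemDim}
The condition $\dim X\leq d$ passes to sections. Given a finite filtration of $X$, two comparable subsystems are equal if they have the same traces on all factors. By Lemma \ref{LemProduct}, the condition thus passes from the factors to $X$.

We also note the following for $d\geq 0$. If every member $N$ of a chain of subsystems satisfies $\dim X/N\leq d-1$, then the chain has no strictly descending sequence indexed by $\omega^{d+1}$. Indeed, the member with index $\omega^d$ would violate the hypothesis.
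\end{Rem}

\begin{Def}
Let $W_1,\dots,W_s$ be simple $H$-modules, with \emph{degrees} $i_1,\dots,i_s\geq1$. The associated \emph{standard system} $B$ over $H$ is given by
\[
B(n)=\bigoplus_{g\in H^n}B_g,\qquad B_g=T^{i_1}((W_1)_g)\otimes\dots\otimes T^{i_s}((W_s)_g).
\]
Its \emph{degree} is $e=i_1+\dots+i_s$. Modules of degree $0$ are dropped whenever they arise. For $s=0$ we obtain the system $P_H(n)=\FF_p[H^n]$.
\end{Def}

A fibre $B_g$ is nonzero if every element of $H$ occurs often enough in $g$. Taking annihilators gives an order reversing bijection between the clonoids from $H$ to $\ZZ_p$ and the subsystems of $P_H$.

\begin{Lem}\label{LemDegree}
Let $B$ be standard of degree $e$, let $g\in H^n$, and let $w$ be a tuple of $n$-ary terms. For each $j$ in a set $J$ of $e+1$ positions let $w_j'$ be a term with $w'_j(g)=w_j(g)$. For $I\subseteq J$ let $w_I$ arise from $w$ by replacing $w_j$ with $w'_j$ for $j\in I$. Then $\sum_{I\subseteq J}(-1)^{|I|}w_I$ is zero on $B_g$.
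\end{Lem}

\begin{proof}
For each module $W$, the map $W_g\to W_{w(g)}$ induced by $w_I$ is an affine function of the indicator vector of $I$. So the map $B_g\to B_{w(g)}$ is a polynomial of degree at most $e$ in these $e+1$ variables, and its alternating sum vanishes.
\end{proof}

All polynomial maps act on a standard system $B$. We call a subsystem that is invariant under them an \emph{$H$-subsystem}, and a quotient of two of these an \emph{$H$-section}. Let $\iota_a\colon B(n)\to B(n+1)$ be induced by $x\mapsto(x,a)$. For an $H$-section $Y$, the pairs $(a,a')$ with $\iota_a=\iota_{a'}$ on $Y$ form a congruence, because $\iota_{f(a_1,\dots,a_t)}$ is obtained by appending $a_1,\dots,a_t$ and applying $f$. We say that $Y$ is \emph{trivial on} $\mu$ if this congruence contains $\mu$. In that case a perturbation for a pair in $\mu$, applied in any coordinate, acts on $Y$ as the identity.

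Suppose that $\mu$ centralizes all modules of $B$. They define a standard system $\overline B$ over $H/\mu$, and
\begin{equation}\label{eqPullback}
B(n)=\bigoplus_{D\in(H/\mu)^n}\FF_p[D]\otimes\overline B_D,
\end{equation}
where $D$ is also viewed as a subset of $H^n$. Summing coefficients gives a surjection $B\to\overline B$.

Suppose moreover that $\mu$ is an atom of characteristic $p$, with module $M$. Each $D$ is an affine space with translation space $M_D$. Let $I_D$ be the augmentation ideal of $\FF_p[M_D]$, and put $F^j(n)=\bigoplus_DI_D^j\,\FF_p[D]\otimes\overline B_D$. Polynomial maps are affine on each $D$. Therefore the $F^j$ are $H$-subsystems, and
\begin{equation}\label{eqFiltration}
F^j/F^{j+1}\cong\overline B[j],
\end{equation}
where $\overline B[j]$ is obtained from $\overline B$ by adding the module $M$ with degree $j$.

\begin{Lem}\label{LemAtom}
Let $B$ be standard over $H$, let $\mu$ be an atom, and let $Y$ denote an $H$-section of $B$ that is trivial on $\mu$.
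\begin{enumerate}
\item If $\mu$ fails to centralize some module of $B$, then $Y=0$.
\item Suppose that $\mu$ centralizes all modules of $B$, and that it is nonabelian or has characteristic different from $p$. If $Y$ is a section of the kernel of $B\to\overline B$, then $Y=0$.
\item Suppose that $\mu$ centralizes all modules of $B$ and has characteristic $p$. If $Y$ is a section of $F^c$, then $Y$ is isomorphic to a section of $F^c/F^d$ for some $d\geq c$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Apply the perturbation of Lemma \ref{LemPerturb}(2) in every coordinate. The resulting map is zero on $B$ and the identity on $Y$.

(2) There is a linear combination $\varepsilon$ of compositions of perturbations for pairs in $\mu$, with coefficient sum $1$, that annihilates $[a]-[a']\in\FF_p[H]$ whenever $a\mathrel\mu a'$. For nonabelian $\mu$ this is Lemma \ref{LemPerturb}(1). In the abelian case choose an element $a$ in each class $D$, and let $\varepsilon_D$ be the average of the polynomials $m(a',a,x)$, $a'\in D$. It annihilates the differences within $D$ and preserves the span of the differences within every other class. So the product of all $\varepsilon_D$ will do.

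Now apply $\varepsilon$ in every coordinate. The perturbations act as the identity on the factors $\overline B_D$ of \eqref{eqPullback}. Hence we obtain an operator that is zero on the kernel of $B\to\overline B$ and the identity on $Y$.

(3) Write $Y=N/N'$. It suffices to find $d$ with $N\cap F^d\subseteq N'$. Put
\[
R=\bigoplus_{D\in H/\mu}\FF_p[D]\otimes T((W_1)_D)\otimes\dots\otimes T((W_s)_D).
\]
Choose a basis of each $\FF_p[D]$ adapted to the subspaces $I_D^j\,\FF_p[D]$, and monomial bases of the other factors. We call the resulting basis elements of $R$ \emph{letters}. A letter has a \emph{level} $j$, given by its first factor, and a \emph{weight} in $\NN_0^s$, given by the degrees of the others. The words of length $n$ and total weight $(i_1,\dots,i_s)$ form a basis of $B(n)$. Those of total level at least $j$ span $F^j(n)$. Order the words of equal length first by total level and then lexicographically. The \emph{leading word} of a nonzero vector is the least word occurring in it.

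Inserting a fixed letter of weight zero at a fixed position preserves this order. As an operator it is $\sum_{a\in D}t_a\iota_a$ for some class $D$, followed by a permutation of coordinates. So it preserves $N$ and $N'$. If the letter has positive level, then $\sum t_a=0$, and the operator maps $N$ into $N'$.

Apply Higman's lemma to the leading words of $N$, and let $d\geq c$ exceed the levels of all words in the finite set $L_0$. Let $0\neq\eta\in N\cap F^d$. Its leading word arises from a word in $L_0$ by inserting letters. All of them have weight zero, since the total weights agree, and at least one has positive level. Hence some $\eta'\in N'$ has the same leading word as $\eta$, and in particular $\eta'\in F^d$. Subtracting a multiple of $\eta'$ gives either zero or a vector with a larger leading word. After finitely many steps we obtain $\eta\in N'$.
\end{proof}

\section{Embedding of long chains}\label{SecLower}

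We now prove the ``if'' parts of Theorems \ref{ThmClonoid}, \ref{ThmGroup} and \ref{ThmSet}.

\begin{Lem}\label{LemLowerClonoid}
If $l=\ell_p(A)$, then there is a chain of type $\omega^l$ of clonoids from $A$ to $\ZZ_p$.
\end{Lem}

\begin{proof}
Choose $S\leq A$ and congruences as in \eqref{eqCentral}, and put $\beta_0=0$. We claim that every standard system $B$ over $S/\beta_j$ whose modules descend to $S/\nu$ has a strictly descending sequence of subsystems indexed by $\omega^{l-j}+1$.

For $j=l$ this just says $B\neq0$. Let $j<l$, and assume the claim for $j+1$. The system $B$ maps onto the corresponding standard system over $S/\alpha_{j+1}$. Filter the latter by \eqref{eqFiltration}, using the atom $\beta_{j+1}/\alpha_{j+1}$. The module of this atom descends to $S/\nu$. So each of the infinitely many factors has a sequence indexed by $\omega^{l-j-1}+1$, and we concatenate these sequences.

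For $j=0$ the claim applies to $P_S\subseteq P_A$. It remains to take annihilators.
\end{proof}

\begin{Lem}\label{LemLowerGroup}
If $k\geq 1$ and $p^{k+1}$ divides the order of a finite group $G$, then $\LL(G)$ contains a chain of type $\omega^k$.
\end{Lem}

\begin{proof}
Let $S\leq G$ have order $p^{k+1}$, and let $Z$ be a central subgroup of $S$ of order $p$. Then $\ell_p(S/Z)=k$. For a clonoid $K$ from $S/Z$ to $Z$, let $C_K$ consist of the operations $w(x)f(xZ)$ on $S$, where $w$ is a group word and $f\in K$. Since $Z$ is central, $C_K\in\LL(S)$. Let $K_0$ be the clonoid of those $f$ for which $f(xZ)$ is a term operation of $S$. Then $f(xZ)\in C_K$ if and only if $f\in K+K_0$.

Let $c$ be the nilpotence class of $S$, and let $f\in K_0$ have more than $c$ variables. Form the alternating sum of the functions obtained from $f$ by setting the variables in a subset of $\{x_1,\dots,x_{c+1}\}$ to $1$. This is a term operation that is trivial whenever one of these variables is $1$. It is therefore a product of commutators involving all of them \cite[Chapter 3, \S3]{Neu}, and so it is trivial. Hence every subclonoid of $K_0$ is generated by its members of arity at most $c$, and there are finitely many subclonoids.

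Along a final segment of the chain from Lemma \ref{LemLowerClonoid}, $K\cap K_0$ is thus constant. There $K+K_0$ and $C_K$ increase strictly, and the segment still has type $\omega^k$. Finally, replace $C_K$ by the clone of all operations on $G$ that preserve $S$ and restrict to a member of $C_K$.
\end{proof}

\begin{Lem}\label{LemLowerSet}
If $n\geq2k+2$, then an $n$-element set carries a chain of type $\omega^k$ of Mal'cev clones containing all constants.
\end{Lem}

\begin{proof}
Let $A=\{0,\dots,k\}\times\ZZ_2$, and call the coordinates of an element its \emph{block} and its \emph{bit}. For a nonempty down-set $D\subseteq\NN_0^k$, let $C_D$ consist of the operations with the following properties. The blocks of the arguments determine the block $j$ of the value. When these blocks are fixed, the bit of the value is an affine function of the bits of the arguments in block $j$. If $j=0$, one may add to this a sum of squarefree monomials in the remaining bits, provided that the multidegree of each monomial with respect to the blocks $1,\dots,k$ lies in $D$.

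Affine substitutions within a block do not increase multidegrees, so $C_D$ is a clone. It contains the constants, and it determines $D$. Define $m(x,y,z)$ by adding the bits if all three blocks agree, as $z$ if only the blocks of $x$ and $y$ agree, and as $x$ otherwise. This is a Mal'cev operation in $C_D$. The principal initial segments of the lexicographic order on $\NN_0^k$ are down-sets, and they form a chain of type $\omega^k$.

For a larger set choose a surjection onto $A$, and take all operations that induce a member of $C_D$. Every member of $C_D$ lifts, and $m$ lifts to a Mal'cev operation.
\end{proof}

\section{A general bound}\label{SecBound}

Lemma \ref{LemAtom} applies only to subsystems that are closed under constants. We first show how to approximate an arbitrary subsystem by such subsystems.

Let $B$ be standard of degree $e$ over $H$. Let $\partial B$ be the sum of the $B_g$ for which $g$ does not generate $H$; this is a subsystem. The \emph{kernel} $\ker g$ of $g\in H^t$ is the set of pairs $(u,v)$ of $t$-ary terms with $u(g)=v(g)$. The tuples with the same kernel as a given generating tuple form its orbit under $\Aut(H)$. A vector is \emph{homogeneous with kernel $\kappa$} if it lies in the sum of the $B_g$ over an orbit of generating tuples with kernel $\kappa$. A tuple of terms maps a homogeneous vector either to a homogeneous vector or into $\partial B$.

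For $t$-ary terms $u,v$ and $n\geq t$, let $\delta(u,v)\colon B(n)\to B(n+1)$ be the difference of the maps that append $u(x_1,\dots,x_t)$ and $v(x_1,\dots,x_t)$. Reordering a product of such operators only permutes the new coordinates. By Lemma \ref{LemDegree},
\begin{equation}\label{eqKill}
\text{a product with $e+1$ pairs from $\ker g$ is zero on $B_g$.}
\end{equation}

Let $N\supseteq\partial B$ be a subsystem. A homogeneous $\eta$ with kernel $\kappa$ is \emph{close to} $N$ if
\[
\delta(u_1,v_1)\cdots\delta(u_l,v_l)\,\eta\in N
\]
for some $l\geq0$ and some pairs $(u_j,v_j)\notin\kappa$. The close vectors with a given kernel form a subspace, since we may concatenate the lists of pairs. Let $\widehat N$ be the span of $\partial B$ and all vectors close to $N$.

Let $r=|H|$, let $y_0\in H^r$ list the elements of $H$, and let $O$ be the orbit of $y_0$. Put
\[
X(n)=\bigoplus_{y\in O,\ x\in H^n}B_{(y,x)}\subseteq B(r+n).
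\]
We call the first $r$ variables the \emph{head} and the others the \emph{tail}. The term maps $(y,x)\mapsto(y,w(y,x))$ act on $X$, and we call them \emph{admissible}. Those in which $w$ does not involve the head make $X$ a system, and deleting the head is a morphism $\theta\colon X\to B$. For a subsystem $N$ of $B$, the spaces $N^\sharp(n)=X(n)\cap N(r+n)$ are invariant under all admissible maps.

\begin{Lem}\label{LemClosure}
Let $N\supseteq\partial B$ be a subsystem and let $G=\widehat N$.
\begin{enumerate}
\item $G$ is a subsystem containing $N$, and $G=\partial B+\theta(G^\sharp)$.
\item As $N$ varies, $G$ takes only finitely many values.
\item There is a product $\Delta$ of operators $\delta(u,v)$, each formed with two distinct head variables, such that $\Delta G^\sharp\subseteq N^\sharp$.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with a replacement rule. Let $\eta$ have kernel $\kappa$ and be close to $N$ by means of the pairs $(u_j,v_j)$. Let $u'_j\mathrel\kappa u_j$ and $v'_j\mathrel\kappa v_j$. Then
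\begin{equation}\label{eqReplace}
\prod_j\delta(u'_j,v'_j)^{e+1}\,\eta\in N.
\end{equation}
To see this, expand the product using
\[
\delta(u'_j,v'_j)=\delta(u_j,v_j)+\delta(u'_j,u_j)+\delta(v_j,v'_j).
\]
A summand that contains every $\delta(u_j,v_j)$ maps $\eta$ into $N$. Every other summand contains $e+1$ pairs from $\kappa$ and annihilates $\eta$ by \eqref{eqKill}.

(1) Let $\eta$ be as above, with $\kappa=\ker g$, and let $w$ be a tuple of terms such that $w(g)$ generates $H$. Choose terms $u''_j,v''_j$ with $u''_j(w(g))=u_j(g)$ and $v''_j(w(g))=v_j(g)$. Use \eqref{eqReplace} with $u'_j=u''_j\circ w$ and $v'_j=v''_j\circ w$, and then apply $w$ to the original coordinates. This gives $\prod_j\delta(u''_j,v''_j)^{e+1}w\eta\in N$. So $w\eta$ is close to $N$, and $G$ is a subsystem.

Next let $\zeta\in N(t)$, and let $\eta$ be its homogeneous component with kernel $\kappa$. Since $\kappa$ has $|H|$ classes, no other kernel of a tuple in $H^t$ is contained in $\kappa$. Choose a pair outside $\kappa$ from each of these other kernels, and repeat it $e+1$ times. By \eqref{eqKill}, the corresponding product takes the same value on $\eta$ as on $\zeta$. Hence $\eta$ is close to $N$, and $N\subseteq G$.

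Finally, let $\eta\in G$ be homogeneous over the orbit of $g$. Choose a tuple $w$ of terms with $w(g)=y_0$. Then $x\mapsto(w(x),x)$ maps $\eta$ to an element of $G^\sharp$, and $\theta$ maps this element back to $\eta$.

(2) We claim that $G^\sharp$ is generated by $G^\sharp(e+1)$ under admissible maps. For $n\leq e+1$, the space $X(n)$ is a retract of $X(e+1)$ by admissible maps. Let $n>e+1$, and let $\eta\in G^\sharp(n)$ be homogeneous over the orbit of $(y_0,x)$. Every tail variable agrees on this orbit with some head variable. Apply Lemma \ref{LemDegree} to the identity map, with these replacements for $e+1$ tail variables. It expresses $\eta$ through the vectors $w_I\eta$ with $I\neq\emptyset$. Each of these $w_I$ factors through $X(n-1)$ by admissible maps, so the claim follows by induction. By (1), $G$ is therefore determined by a subspace of the finite space $X(e+1)$.

(3) Take a homogeneous basis of $G^\sharp(e+1)$. Each of its members is close to $N$. By \eqref{eqReplace}, this is witnessed by pairs of distinct head variables. Let $\Delta$ be the product over all these pairs. It commutes with admissible maps, extended by the identity on the new coordinates. So the claim in (2) gives $\Delta G^\sharp\subseteq N^\sharp$.
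\end{proof}

\begin{Lem}\label{LemShift}
Suppose that the modules of $B$ have size at most $b$. Then $X$ has a finite filtration, invariant under admissible maps, whose factors are standard systems over $H$. Each factor arises from $B$ by lowering each degree by at most $(p-1)b$. On each factor the admissible maps act as the polynomial maps obtained by substituting one fixed $y\in O$ for the head.
\end{Lem}

\begin{proof}
The system $X$ is a direct sum over $y\in O$, so we fix $y$. For each module $W$ of $B$ we have
\[
T^i(W_{(y,x)})=\bigoplus_jT^j(W_y)\otimes T^{i-j}(W_x).
\]
Here $\dim W_y\leq b$, and hence $j\leq(p-1)b$. An admissible map acts on $W_y\oplus W_x$ as $(v,v')\mapsto(v,\varphi v+\psi v')$, where $\psi$ is induced by the polynomial map $w(y,\cdot)$. Modulo summands of smaller degree in the head, it thus acts as the identity on $T^j(W_y)$ and as $T^{i-j}(\psi)$ on the other factor. Filter by the total degree in the head, and choose bases of the head factors.
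\end{proof}

For the induction we refine $\ell_p$. Let $\WW$ be a set of simple $H$-modules. We define $\lambda(H,\WW)$ as the maximum of $c_p(S,\nu)$ over all $S\leq H$ and all congruences $\nu$ of $S$ such that, for each $W\in\WW$, some composition factor of $W|_S$ is centralized by $\nu$. The pair $(H,0)$ always qualifies, so $\lambda(H,\WW)\geq0$. Also $\lambda(H,\emptyset)=\ell_p(H)$.

\begin{Lem}\label{LemLift}
Let $\mu$ be an atom that centralizes all members of $\WW$. Then $\lambda(H/\mu,\WW)\leq\lambda(H,\WW)$. If $\mu$ has characteristic $p$ and module $M$, then
\[
\lambda(H/\mu,\WW\cup\{M\})\leq\lambda(H,\WW)-1.
\]
\end{Lem}

\begin{proof}
Take a qualifying pair for $H/\mu$, and let $(S,\nu)$ be its preimage in $H$. By Remark \ref{RemDescent} this pair qualifies for $\WW$. A sequence \eqref{eqCentral} lifts to one above $\mu|_S$. In the second case $\nu$ also centralizes a composition factor of $M|_S$. By Remark \ref{RemModule}, this provides a further prime quotient for \eqref{eqCentral} below $\mu|_S$.
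\end{proof}

\begin{Thm}\label{ThmSystem}
Let $b\geq|H|$ and $q=pb$. Let $B$ be a standard system over $H$ whose modules have size at most $b$. Let $\WW$ be a set of modules of $B$, each of degree at least $q^{|H|}$. Then $\dim B\leq\lambda(H,\WW)$.
\end{Thm}

\begin{proof}
We fix $b$ and use induction on $r=|H|$. Put $\lambda=\lambda(H,\WW)$. If $r=1$, then $\partial B=0$ and there are no pairs outside a kernel. So $N=\widehat N$ for all $N$, and Lemma \ref{LemClosure}(2) gives the result. Let $r\geq2$.

\emph{Step 1: $\dim\partial B\leq\lambda$.} The system $\partial B$ is the sum of the restrictions of $B$ to the proper subalgebras $S$. Such a restriction has a finite filtration by standard systems over $S$. In each factor, a module $W$ of degree $i$ is replaced by composition factors of $W|_S$ whose degrees add up to $i$. There are at most $b$ of them. So for $W\in\WW$ one of them has degree at least $q^r/b\geq q^{|S|}$. The set $\WW'$ of these chosen factors satisfies $\lambda(S,\WW')\leq\lambda$, and the induction hypothesis applies.

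\emph{Step 2: the factors of $X$.} Let $B'$ be a factor from Lemma \ref{LemShift}. In $B'$, the members of $\WW$ have degree at least $q^r-q\geq q^{r-1}$. For each atom $\mu$ we define an $H$-subsystem $Z_\mu$ of $B'$ according to the three cases of Lemma \ref{LemAtom}:
\[
Z_\mu=B',\qquad Z_\mu=\ker(B'\to\overline{B'}),\qquad Z_\mu=F^c\ \text{ with }c=q^r.
\]
The quotient $B'/Z_\mu$ is zero, or is $\overline{B'}$, or is filtered by the systems $\overline{B'}[j]$ with $j<c$. The module $M$ has size at most $b$ over $H/\mu$. So the induction hypothesis for $\WW$ and Lemma \ref{LemLift} give $\dim B'/Z_\mu\leq\lambda$. With $Z=\bigcap_\mu Z_\mu$ we obtain
\begin{equation}\label{eqTop}
\dim B'/Z\leq\lambda.
\end{equation}

By Lemma \ref{LemAtom}, an $H$-section of $Z$ that is trivial on $\mu$ is either zero or has a finite filtration by sections of systems $\overline{B'}[j]$ with $j\geq c$. To these we can apply the induction hypothesis with the set $\WW\cup\{M\}$. By Lemma \ref{LemLift}, such an $H$-section has dimension at most $\lambda-1$.

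More generally, let an $H$-section $Y$ of $Z$ be annihilated by a product $\delta_1\cdots\delta_l$, where $\delta_j=\iota_{a_j}-\iota_{a'_j}$ and $a_j\neq a'_j$. The kernels $Y_j$ of $\delta_1\cdots\delta_j$ form a filtration $0=Y_0\subseteq\dots\subseteq Y_l=Y$ that is invariant under polynomial maps. The factor $Y_j/Y_{j-1}$ is trivial on $\Cg(a_j,a'_j)$, and hence on some atom. Therefore
\begin{equation}\label{eqTorsion}
\dim Y\leq\lambda-1.
\end{equation}

\emph{Step 3: $\dim B/\partial B\leq\lambda$.} Suppose that $N_\xi\supseteq\partial B$, $\xi<\omega^{\lambda+1}$, is a strictly descending sequence. The systems $\widehat N_\xi$ descend as well. By Lemma \ref{LemClosure}(2), we may pass to a final segment on which they all equal one system $G$. Put
\[
L_\xi=G^\sharp\cap\theta^{-1}(N_\xi).
\]
Then $N_\xi^\sharp\subseteq L_\xi\subseteq G^\sharp$. By Lemma \ref{LemClosure}(1) we have $N_\xi=\partial B+\theta(L_\xi)$, so the $L_\xi$ descend strictly.

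Let $N'_\xi\subseteq L'_\xi\subseteq G'$ denote the traces of $N_\xi^\sharp\subseteq L_\xi\subseteq G^\sharp$ on a factor $B'$ of $X$. By Lemma \ref{LemProduct}, we can choose $B'$ so that the $L'_\xi$ include a strictly descending sequence indexed by $\omega^{\lambda+1}$. By \eqref{eqTop} and Lemma \ref{LemProduct}, the same then holds for the $L'_\xi\cap Z$.

Now $G'$ and $N'_\xi$ are $H$-subsystems of $B'$. By Lemmata \ref{LemClosure}(3) and \ref{LemShift}, the bound \eqref{eqTorsion} applies to $Y=(G'\cap Z)/(N'_\xi\cap Z)$. Hence
\[
\dim\,(G'\cap Z)/(L'_\xi\cap Z)\leq\lambda-1\qquad\text{for every }\xi.
\]
This contradicts Remark \ref{RemDim}. Steps 1 and 3 together give $\dim B\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClonoid}]
Theorem \ref{ThmSystem} gives $\dim P_A\leq\ell_p(A)$. Taking annihilators, we see that there is no chain of clonoids of type $\omega^{\ell_p(A)+1}$. The converse is Lemma \ref{LemLowerClonoid}.
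\end{proof}

\section{The bound for clones}\label{SecClones}

\begin{proof}[Proof of Theorem \ref{ThmBound}]
Consider a chain of type $\omega^k$ in $\LL(A)$. After passing to a final segment, we may assume that all its clones have the same invariant binary relations, and that they give the same commutator on each subalgebra. In particular they have the same subalgebras, with the same congruences.

An expansion does not increase $\ell_p$. Indeed, given a sequence \eqref{eqCentral} for the expansion, we may choose a prime quotient of the original algebra inside each interval. So we may assume that $\Clo(A)$ is the least member of the chain.

List the subalgebras of $A$ by nondecreasing size. For each subalgebra $S$, list the prime quotients $\alpha\prec\beta$ of one maximal chain of congruences, from the top down. This gives a finite list of \emph{stages} $(S,\alpha,\beta)$. Two $n$-ary operations \emph{agree before} this stage if they are equal on all earlier subalgebras and congruent modulo $\beta$ on $S$. Note that a tuple in $S^n$ that does not generate $S$ lies in an earlier subalgebra.

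Suppose that $\alpha\prec\beta$ is abelian, and let $M$ be the module of $\beta/\alpha$, pulled back to $S$. Put $U=\bigoplus_{y\in S}M_y$. For a clone $C$ in the chain, consider the $(n+1)$-ary $g\in C$ such that
\begin{itemize}
\item $g(x,y)=y$ whenever $x$ lies in an earlier subalgebra and $y\in A$;
\item $g(x,y)\mathrel\beta y$ whenever $x\in S^n$ and $y\in S$.
\end{itemize}
Each such $g$ defines a function $\hat g\colon S^n\to U$ by $\hat g(x)=(g(x,y)/\alpha)_{y\in S}$. Let $K_C(n)$ be the set of these functions. It is a vector space, as $m(g,y,g')$ yields $\hat g+\hat g'$, and $K_C$ is closed under substituting terms of $A$ for $x$.

\emph{Step 1: if $C\subseteq D$ are in the chain and $K_C=K_D$ at all abelian stages, then $C=D$.} Let $f'\in D$ be $n$-ary. Starting with a projection, we construct members of $C$ that agree with $f'$ at more and more stages. Suppose that $f\in C$ agrees with $f'$ before $(S,\alpha,\beta)$.

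If this stage is abelian, put $g(x,y)=m(f'(x),f(x),y)$. Then $\hat g\in K_D=K_C$, say $\hat g=\hat g_0$ with $g_0\in C$. The operation $g_0(x,f(x))$ lies in $C$. It equals $f'$ on the earlier subalgebras and is congruent to $f'$ modulo $\alpha$ on $S$.

If the stage is nonabelian, we correct $f$ at one generating tuple $x\in S^n$ at a time. Suppose that $f(x)$ and $f'(x)$ differ modulo $\alpha$. Let $C^{[n]}\leq A^{A^n}$ be the algebra of $n$-ary members of $C$. Evaluation at $x$ maps it onto $S/\alpha$. The agreement obtained so far consists of finitely many conditions $f(z_j)\mathrel{\gamma_j}f'(z_j)$, where $\gamma_j$ is a congruence of a subalgebra containing the tuple $z_j$. Let $\rho_j$ be the kernel of $h\mapsto h(z_j)/\gamma_j$ on $C^{[n]}$.

The image of $\rho_j$ in $S/\alpha$ depends only on the relation
\[
\{(h(z_j),h(x))\mid h\in C^{[n]}\}.
\]
This is the invariant relation generated by the pairs of coordinates of $z_j$ and $x$, so it is the same for $C$ and $D$. Thus the image of $\rho_j$ contains $(f(x)/\alpha,f'(x)/\alpha)$, and hence the atom $\beta/\alpha$. This atom equals its own commutator. By (M2), it lies in the image of an iterated commutator of all $\rho_j$, and so in the image of $\bigwedge_j\rho_j$. Choose $(h,h')\in\bigwedge_j\rho_j$ with $h(x)\mathrel\alpha f(x)$ and $h'(x)\mathrel\alpha f'(x)$, and replace $f$ by $m(f,h,h')$.

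After the last stage we have $f=f'$. This proves Step 1. By Lemma \ref{LemProduct}, there is now an abelian stage $(S,\alpha,\beta)$ at which the $K_C$ contain a chain of type $\omega^k$. Let $p$ be its characteristic. Let $\nu\geq\beta$ be the largest congruence of $S$ with $[\nu,\beta]\leq\alpha$, and put $Q=S/\nu$. The module $M$ descends to $Q$.

\emph{Step 2: a grading.} Let $\kappa$ be the kernel of a generating $n$-tuple of $Q$. We claim that $K_C(n)$ is closed under multiplication by the indicator function of $\{x\in S^n\mid\ker(x/\nu)=\kappa\}$.

The members of $K_C$ vanish on tuples that do not generate $S$. So let $x'$ generate $S$, with $\ker(x'/\nu)\neq\kappa$. Both kernels have $|Q|$ classes, and hence some pair $(u,v)\in\kappa$ has $(u(x'),v(x'))\notin\nu$. By Lemma \ref{LemPerturb}(2), some $(u(x'),v(x'))$-perturbation is zero on $M$. Writing its constants as terms in $x'$, we obtain a term
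\[
\sigma_x(z)=s(z,u(x),v(x),c(x))
\]
such that $\sigma_{x'}$ is zero on $M$. If $\ker(x/\nu)=\kappa$, then $u(x)\mathrel\nu v(x)$, so $\sigma_x$ is the identity on $Q$ and on the $Q$-module $M$.

Replace $g$ by $m(\sigma_x(g(x,y)),\sigma_x(y),y)$. This leaves $\hat g(x)$ unchanged when $\ker(x/\nu)=\kappa$, preserves all zeros of $\hat g$, and creates a zero at $x'$. Doing this for every $x'$ proves the claim.

\emph{Step 3: passing to standard systems.} Each member of $K_C(n)$ factors through $(S/\alpha)^n$. It is affine on the classes of $(\beta/\alpha)^n$, since $\beta/\alpha$ is abelian for all clones in the chain. The $U$-valued functions with these two properties form the dual space of $Y(n)$, where
\[
Y=(P_{S/\alpha}/F^2)\otimes U^*
\]
and $F^2$ refers to the atom $\beta/\alpha$. The annihilators $N_C$ of the $K_C$ are subsystems of $Y$. We have a decomposition $Y(n)=\bigoplus_{z\in Q^n}Y_z$. Each $N_C$ contains $Y_z$ for all $z$ that do not generate $Q$. By Step 2, it is the direct sum of these spaces and of subspaces $N_{C,O}\leq Y_O=\bigoplus_{z\in O}Y_z$, where $O$ runs through the $\Aut(Q)$-orbits of generating tuples.

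We use this grading to introduce a high power of $M$. For an integer $i\geq 1$ put
\[
V_z=\bigotimes_{\tau\in\Aut(Q)}T^i(M_{\tau(z)}),\qquad Y'(n)=\bigoplus_{z\in Q^n}Y_z\otimes V_z.
\]
Then $Y'$ is a system. The group $\Aut(Q)$ acts regularly on each orbit $O$ of generating tuples. So reordering the factors identifies all $V_z$, $z\in O$, with one space $V_O$, compatibly with term maps. Therefore the spaces $N_{C,O}\otimes V_O$, together with the whole part of $Y'$ over nongenerating tuples, form a subsystem $N'_C$ of $Y'$.

The map $N_C\mapsto N'_C$ preserves strict inclusions. Indeed, suppose that $N_{C,O}\neq N_{D,O}$. Append terms whose values on $O$ list every element of $Q$ many times. This term map has a left inverse, so $N_{C,O'}\neq N_{D,O'}$ for the new orbit $O'$, and $V_{O'}\neq0$. Hence $Y'$ has a strictly descending sequence of subsystems indexed by $\omega^k$.

By \eqref{eqFiltration}, $Y'$ has a finite filtration by standard systems over $S/\beta$. Their modules are twists of $M$ by automorphisms of $Q$, and $M$ itself occurs in each of them with degree $i$. All these modules have size at most $b=|A|^2$. For large $i$, Theorem \ref{ThmSystem} and Lemma \ref{LemLift} give
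\[
k\leq\lambda(S/\beta,\{M\})\leq\ell_p(S/\alpha)-1\leq\ell_p(A)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGroup}]
A sequence \eqref{eqCentral} in a subgroup $S$ of $G$ consists of $l$ factors of a chief series of $S$, each of order divisible by $p$. So $p^{\ell_p(G)}$ divides $|G|$. Now use Theorem \ref{ThmBound} and Lemma \ref{LemLowerGroup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSet}]
Consider a sequence \eqref{eqCentral} in a Mal'cev algebra $S$. The module of $\beta_j/\alpha_j$ descends to $S/\nu$, and it is nonzero over some $\nu$-class $D_j$. Every $\beta_j$-class in $D_j$ then splits into at least $p$ classes of $\alpha_j$, so $|D_j/\alpha_j|\geq p\,|D_j/\beta_j|$. A class that serves as $D_j$ for $t\geq 1$ indices $j$ thus has at least $p^t\geq2t$ elements. Summing over the classes gives $|S|\geq2l$.

Hence $2\ell_p(A)\leq|A|$ for every finite Mal'cev algebra $A$. Apply Theorem \ref{ThmBound} to the algebra given by the least member of a chain of type $\omega^k$. We obtain $n\geq2(k+1)$. The converse is Lemma \ref{LemLowerSet}.
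\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFinite}]
(1) By Theorem \ref{ThmBound}, $\LL(A)$ has no infinite ascending chain. So each of its members is generated over $\Clo(A)$ by finitely many operations. Suppose that $\LL(A)$ is infinite. By compactness there are distinct $C_1,C_2,\ldots\in\LL(A)$ and a clone $C\in\LL(A)$ such that, for each $n$, almost all $C_j$ have the same $n$-ary part as $C$. Finite generation gives $C\subseteq C_j$ for almost all $j$. Since $C$ is finitely related \cite{AMM}, also $C_j\subseteq C$ for almost all $j$. This is a contradiction.

For groups of squarefree order we saw above that $\ell_p\leq1$. Let $A$ be nilpotent. The module of each prime quotient is then centralized by the total congruence, so its fibres have a common size. The product of these sizes along a maximal chain is $|A|$. When the chain is restricted to a subalgebra $S$, each fibre is replaced by a subspace, again of constant size. Hence $|S|$ divides $|A|$. In the nilpotent algebra $S$, every prime quotient of characteristic $p$ contributes a factor $p$ to $|S|$. Thus $p^{\ell_p(A)}$ divides $|A|$.

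(2) A nilpotent algebra with Mal'cev term $m$ is an expansion of its reduct $(A,m)$, which is nilpotent. There are finitely many choices for $m$, so (1) applies.

(3) Let $A$ and $A'$ be the source and target modules. Choose a composition series of the group $(A',+)$. For each factor $\ZZ_p$, a clonoid from $A$ to $A'$ has a trace that is a clonoid from $A$ to $\ZZ_p$. Comparable clonoids with the same traces are equal. Since $\ell_p(A)=0$ for these primes, Theorem \ref{ThmClonoid} excludes infinite ascending chains. Clonoids from a finite set to a finite Mal'cev algebra are finitely related (\cite{AM}, \cite[Theorem 3.1]{Spa}). So the compactness argument of (1) applies again.
\end{proof}

\end{document}
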